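\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,url}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{langconjecture}{Lang's Height Conjecture}
\newtheorem*{halllang}{Hall--Lang Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hh}{\widehat{h}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Large integral multiples of points on elliptic curves}
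\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E/\QQ$ be an elliptic curve in minimal Weierstrass form and let $P\in E(\QQ)$ have infinite order. We show that at most one multiple $[n]P$ with $n>(Ch(E)/\hh(P))^{1/2}$ is integral, where $C$ is absolute. This strengthens a theorem of Stange in the way she proposed, and gives the Hall--Lang bound in every cyclic subgroup up to one pair of points. We then remove both the exceptional multiple and the height ratio for all but very few curves. There is an absolute $c$ such that, apart from $O_\epsilon(X^\epsilon)$ of the curves with $h(E)\le\log X$, no point of infinite order has an integral multiple $[n]P$ with $n\ge c/\epsilon$. All results are unconditional. The proof counts rational points very close to torsion curves on the universal elliptic curve, using auxiliary polynomials built from functions on $X_1(\ell)$ together with Manin's differential equation.
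\end{abstract}

\maketitle

\section{Introduction}

By Siegel's theorem, a point $P$ of infinite order on an elliptic curve $E/\QQ$ has finitely many integral multiples $[n]P$. When $E$ is in minimal Weierstrass form, one expects $n$ to be bounded by an absolute constant. Hindry and Silverman \cite{HS} showed that Szpiro's conjecture gives a uniform bound for the number of such $n$. This paper concerns their size.

We use the heights
\[
\hh(P)=\frac12\lim_{i\to\infty}\frac{h(x([2^i]P))}{4^i},\qquad
h(E)=\max\{h(j),\log|\Delta|,1\},
\]
where $h=\log H$ is the Weil height. The expected bound would follow at once from the next two conjectures \cite{Lang1,Lang2}, given here in the form used in \cite{Stange}. In both, $E/\QQ$ is minimal and the implied constant is absolute.

\begin{langconjecture}
Points $P\in E(\QQ)$ of infinite order satisfy $\hh(P)\gg h(E)$.
\end{langconjecture}

\begin{halllang}
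Integral points $Q\in E(\QQ)$ satisfy $\hh(Q)\ll h(E)$.
\end{halllang}

Both are open, and we assume neither. Unconditionally, Ingram \cite[Theorem 1]{Ingram} proved that at most one integral multiple has $n>C_1M(P)^{16}$, where $M(P)$ is the least $m\ge1$ for which $[m]P$ has everywhere non-singular reduction. Stange \cite[Theorem 1]{Stange} proved the same for
\begin{equation}\label{eqn:stange}
n>\max\left\{C_2\frac{h(E)}{\hh(P)}\log\left(\frac{h(E)}{\hh(P)}\right),\,C_3\right\}.
\end{equation}
In both theorems the constants are absolute and the remaining value of $n$ is prime. More is known in special families, such as congruent number curves \cite{Ingram} and Mordell curves \cite{Ghadermarzi}. Our first result lowers \eqref{eqn:stange} to the square-root threshold proposed in the introduction of \cite{Stange}.

\begin{theorem}\label{thm:sqrt}
There is an absolute constant $C$ with the following property. Let $E/\QQ$ be in minimal Weierstrass form and let $P\in E(\QQ)$ have infinite order. Then $[n]P$ is integral for at most one integer
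\begin{equation}\label{eqn:threshold}
n>\left(C\,\frac{h(E)}{\hh(P)}\right)^{1/2}.
\end{equation}
If this integer exists and exceeds $\max\{1,Ch(E)/\hh(P)\}$, then it is prime.
\end{theorem}

Since \eqref{eqn:threshold} says that $\hh([n]P)>Ch(E)$, we obtain the following.

\begin{corollary}\label{cor:halllang}
Let $E/\QQ$ be minimal. In any cyclic subgroup of $E(\QQ)$, all integral points $Q$ satisfy $\hh(Q)\le Ch(E)$, apart from at most one pair $\pm Q$.
\end{corollary}

Theorem \ref{thm:sqrt} allows $n=1$, so removing its exception altogether is equivalent to proving the Hall--Lang Conjecture.

Two things separate Theorem \ref{thm:sqrt} from the expected absolute bound: the height ratio and the exceptional value. Our second and principal result disposes of both outside a very sparse set of curves. By an \emph{integral triple} $(E,P,n)$ we mean a minimal elliptic curve $E/\QQ$, a point $P\in E(\QQ)$ of infinite order, and an integer $n\ge1$ such that $[n]P$ is integral. Triples are counted up to isomorphism of $(E,P)$ over $\QQ$. We call the triple \emph{exceptional} if \eqref{eqn:threshold} holds.

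\begin{theorem}\label{thm:count}
The constant $C$ of Theorem \ref{thm:sqrt} and an absolute constant $c\ge2$ can be chosen so that the following hold for all integers $N\ge2$ and all $X\ge3$.
\begin{enumerate}[label=(\roman*)]
\item There are $O_N(X^{c/N})$ integral triples with $h(E)\le\log X$ and $n\ge N$.
\item Of these, $O_N(X^{c/N^2})$ are exceptional.
\end{enumerate}
\end{theorem}

Taking $N=\lceil c/\epsilon\rceil$ gives the following.

\begin{corollary}\label{cor:almostall}
Let $0<\epsilon\le1$. For all but $O_\epsilon(X^\epsilon)$ of the minimal elliptic curves $E/\QQ$ with $h(E)\le\log X$, there is no point $P\in E(\QQ)$ of infinite order and no $n\ge c/\epsilon$ such that $[n]P$ is integral.
\end{corollary}

For comparison, there are $\gg X^{5/6}$ curves with $h(E)\le\log X$. The closest earlier statistical result that we know of occurs in Alp\"oge's work on the average number of integral points \cite{Alpoge}. He controls integral multiples on curves satisfying several generic conditions, such as having nearly squarefree discriminant. The curves he discards have density zero, but their number is a fixed power of $X$. Corollary \ref{cor:almostall} applies to almost all members of \emph{any} family containing $\gg X^\eta$ curves with $h(E)\le\log X$, with a bound on $n$ depending only on $\eta>0$. We do not prove the absolute bound for every curve.

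Theorem \ref{thm:sqrt} is proven by Ingram's method, which plays a gap principle against David's bound for linear forms in elliptic logarithms. Ingram and Stange use the primality of $n$ to make the gap principle non-trivial. We observe instead that in an exceptional triple, $P$ is extremely close to a complex torsion point of \emph{exact} order $n$.

For Theorem \ref{thm:count} we regard $(E,P)$ as a rational point of a surface. A non-exceptional triple with large $n$ gives a point of unusually small canonical height, and we count these with Heath-Brown's determinant method \cite{HB}. (A count with a weaker exponent can be drawn from \cite{HS} and \cite{BS}.) An exceptional triple gives a rational point very near the curve of $n$-torsion points. We place such points on few auxiliary curves, in the manner of Bombieri and Pila \cite{BP} and of the versions of their method for approximate solutions in \cite{HB2,Habegger}. We then use Manin's differential equation \cite{Manin} to show that an auxiliary curve cannot follow a torsion curve closely. This step is an archimedean counterpart of the bounds on tangencies with torsion curves in \cite{CDMZ,UU}. Ordinary monomials would give a weaker exponent when $\hh(P)$ is small, so we build auxiliary polynomials adapted to the canonical height.

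Section \ref{sec:prelim} collects background, and Section \ref{sec:exceptional} proves Theorem \ref{thm:sqrt}. Section \ref{sec:universal} sets up the surface, and Section \ref{sec:small} counts its points of small height. The auxiliary polynomials are constructed in Section \ref{sec:aux} and applied in Section \ref{sec:near}. Section \ref{sec:integral} completes the proof of Theorem \ref{thm:count}.

\section{Preliminaries on heights and elliptic logarithms}\label{sec:prelim}

Implied constants are absolute unless a subscript indicates otherwise. For a point $Q\ne\cO$ on $y^2=x^3+Ax+B$ over $\overline\QQ$, or over $\overline{\CC(t)}$, Zimmer's theorem \cite{Zimmer} gives
\begin{equation}\label{eqn:zimmer}
\bigl|h(x(Q))-2\hh(Q)\bigr|\ll 1+h(A)+h(B).
\end{equation}

A minimal curve $E/\QQ$ has the short model with $A=-27c_4$ and $B=-54c_6$, whose abscissa is $36x+3b_2$ in terms of the minimal one \cite[\S III.1]{AEC}. From now on $x(Q)$ refers to this short model, while `integral' still refers to the minimal one. Thus $x(Q)\in\ZZ$ for integral $Q$. Since $c_4^3=j\Delta$ and $c_6^2=(j-1728)\Delta$, we have $h(A),h(B)\ll h(E)$. The kernel of reduction at each prime is a subgroup, so if $[n]P$ is integral and $m\mid n$, then $[m]P$ is integral.

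We need two lower bounds for points $P\in E(\QQ)$ of infinite order, due respectively to Masser \cite{Masser} and Silverman \cite{Sil81}:
\begin{align}
\hh(P)&\gg h(E)^{-3}\quad\text{always},\label{eqn:masser}\\
\hh(P)&\gg h(E)\quad\text{if } j\in\{0,1728\}.\label{eqn:silverman}
\end{align}

Now let $y^2=x^3+Ax+B$ be any elliptic curve over $\CC$. Write its period lattice as $\omega\Lambda$, where $\Lambda=\ZZ+\ZZ\tau$ and $\tau$ lies in the standard fundamental domain. We identify the curve with $\CC/\Lambda$, so that $x(z)=\omega^{-2}\wp(z)$, where $\wp$ is the Weierstrass function of $\Lambda$. Let $\|z\|$ be the distance from $z$ to $\Lambda$.

\begin{lemma}\label{lemma:wp}
The following estimates hold.
\begin{enumerate}[label=(\roman*), ref=(\roman*)]
\item\label{item:omega} $|\omega|^{-2}\asymp\max\{|A|^{1/2},|B|^{1/3}\}$.
\item\label{item:wp} $|\wp(z)|=\|z\|^{-2}+O(1)$ and $|\wp'(z)|\ll1+\|z\|^{-3}$.
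\item\label{item:torsion} If $T\ne\cO$ and $[n]T=\cO$, then $\|T\|\ge1/n$ and $|x(T)|\ll n^2\max\{|A|^{1/2},|B|^{1/3}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Eisenstein series $g_2$ and $g_3$ are continuous, with no common zero, on the fundamental domain compactified by its cusp. This gives \ref{item:omega}.

For \ref{item:wp} we may take $|\Re z|\le\frac12$ and $|\Im z|\le\frac12\Im\tau$. The $q$-expansion then gives $\wp(z)=\pi^2/\sin^2(\pi z)+O(1)=z^{-2}+O(1)$, and $z$ is at distance at least $\sqrt3/4$ from every non-zero lattice point. This proves the first estimate, and Cauchy's inequality gives the second.

Part \ref{item:torsion} follows, since the shortest non-zero vectors of $\Lambda$ have length $1$.
\end{proof}

\begin{lemma}\label{lemma:david}
If $E/\QQ$ is minimal, $P\in E(\QQ)$ has infinite order and $n\ge1$, then
\[
\log^+\frac1{\|[n]P\|}\ll\bigl(h(E)+\hh(P)+\log n\bigr)^8.
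\]
\end{lemma}

\begin{proof}
We use the following special case of \cite[Th\'eor\`eme 2.1]{David}. Let $\zeta_1,\zeta_2,\zeta_3$ be elliptic logarithms, for the lattice $\omega\Lambda$, of points $Q_1,Q_2,Q_3\in E(\QQ)$. Let $b_i$ be integers with $\sum b_i\zeta_i\ne0$. If $V$ is at least as large as each of $h(E)$, $\hh(Q_i)$, $h(b_i)$ and $|\zeta_i/\omega|^2/\Im\tau$, then $|\sum b_i\zeta_i|\ge\exp(-O(V^8))$.

Represent $P$ by $z=r_1+r_2\tau$ with $|r_1|,|r_2|\le\frac12$. Then
\[
0\ne|\omega|\cdot\|[n]P\|=|n\omega z-m_1\omega-m_2\omega\tau|
\]
for some integers $m_1,m_2=O(n)$. As $\Im\tau\ll1+\log^+|j|\ll h(E)$, we may take $V\ll h(E)+\hh(P)+\log n$. Finally $|\omega|\ll1$ by Lemma \ref{lemma:wp}\ref{item:omega}.
\end{proof}

\section{The exceptional multiple}\label{sec:exceptional}

For a minimal curve $E/\QQ$, Lemma \ref{lemma:wp} shows that
\[
\log^+|x(Q)|=2\log^+(1/\|Q\|)+O(h(E)).
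\]
If $Q$ is integral, the left side is $h(x(Q))$. By \eqref{eqn:zimmer}, there is therefore an absolute $c_1\ge1$ such that
\begin{equation}\label{eqn:proximity}
\left|\hh(Q)-\log^+\frac1{\|Q\|}\right|\le c_1h(E)\quad\text{for all integral }Q.
\end{equation}

\begin{lemma}\label{lemma:exact}
Let $(E,P,n)$ be an integral triple.
\begin{enumerate}[label=(\roman*), ref=(\roman*)]
\item\label{item:close} If $n^2\hh(P)>4c_1h(E)$, then some $T\in E(\CC)$ of exact order $n$ satisfies
\[
\|P-T\|\le n^{-1}\exp\bigl(-\tfrac34n^2\hh(P)\bigr)\le\frac1{2n}.
\]
\item\label{item:apriori} If $n\ge2$, then $n\ll h(E)^6$ and $\hh(P)\ll h(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Part \ref{item:close}.} By \eqref{eqn:proximity}, $[n]P$ is represented by some $\eta\in\CC$ with $|\eta|\le\exp(-\frac34n^2\hh(P))<\frac12$. The point $T=P-\eta/n$ is killed by $n$ and is as close to $P$ as required. Suppose its order $m$ is a proper divisor of $n$. Then $[m]P$ is integral and $\|[m]P\|\le|\eta|$, so \eqref{eqn:proximity} gives
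\[
\tfrac34n^2\hh(P)\le m^2\hh(P)+c_1h(E)<\tfrac12n^2\hh(P).
\]
This is a contradiction.

{\bf Part \ref{item:apriori}.} If $n^2\hh(P)\le4c_1h(E)$, both bounds follow from \eqref{eqn:masser}. Otherwise part \ref{item:close} gives $\|P\|\ge1/(2n)$. Since $P$ is integral, $\hh(P)\le\log(2n)+c_1h(E)$. Lemma \ref{lemma:david} and \eqref{eqn:masser} now give
\[
n^2\ll h(E)^3\bigl(h(E)+\log n\bigr)^8.
\]
Hence $n\ll h(E)^6$, and then $\hh(P)\ll h(E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sqrt}]
Let $C\ge4c_1$. Suppose that $m<n$ both satisfy \eqref{eqn:threshold} and give integral multiples. Lemma \ref{lemma:exact} provides points $T_m$ and $T_n$ near $P$, which are distinct because their orders differ. Their difference is killed by $mn$, so
\[
n^{-2}\le\|T_m-T_n\|\le2\exp\bigl(-\tfrac34Ch(E)\bigr).
\]
Since $n\ll h(E)^6$ and $h(E)\ge1$, this is impossible for every sufficiently large $C$.

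Now suppose that $[n]P$ is integral, where $n>Ch(E)/\hh(P)$ is composite. Then $n$ has a proper divisor $m\ge\sqrt n$. Both $m$ and $n$ satisfy \eqref{eqn:threshold} and give integral multiples, which we have just excluded.
\end{proof}

\section{Preliminaries on the universal curve}\label{sec:universal}

Consider the family
\[
\cE_t:\ y^2=f(t,x)=x^3+tx+t,\qquad \delta=\delta(t)=t(4t+27).
\]
It is smooth where $\delta\ne0$, and $j(\cE_t)=6912t/(4t+27)$. We write $\cE$ for the generic fibre. If a point has abscissa $u$, its $a$-th multiple has abscissa
\[
u_a=\phi_a(t,u)/\Psi_a^2(t,u).
\]
Here $\phi_a,\Psi_a^2\in\ZZ[t,u]$ are coprime, have total degrees $a^2$ and $a^2-1$, and have leading terms $u^{a^2}$ and $a^2u^{a^2-1}$ in $u$ \cite[Exercise 3.7]{AEC}. For odd $a$, $\Psi_a$ itself lies in $\ZZ[t,u]$.

\begin{definition}
A pair $\xi=(t,u)\in\QQ^2$ is \emph{admissible} if $\delta(t)\ne0$ and a point $P_\xi\in\cE_t(\overline\QQ)$ with abscissa $u$ has infinite order. We put $\hh(\xi)=\hh(P_\xi)$.
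\end{definition}

Neither $f$ nor any $\Psi_a^2$ vanishes at an admissible pair. By \eqref{eqn:zimmer},
\begin{equation}\label{eqn:ua}
h(u_a)\le2a^2\hh(\xi)+O(1+h(t)).
\end{equation}

\begin{lemma}\label{lemma:separation}
There is a fixed polynomial with rational coefficients which expresses $(x(S)-x(T))^{-4}$ in terms of $t$, $1/\delta$ and the abscissae of
\[
S,\quad T,\quad[2]S,\quad[2]T,\quad S+T,\quad S-T,
\]
whenever these six points of $\cE_t$ are non-zero.
\end{lemma}

\begin{proof}
The addition law gives
\[
x(S-T)-x(S+T)=\frac{4y(S)y(T)}{(x(S)-x(T))^2}.
\]
After squaring, it remains to express $y(S)^{-2}$ and $y(T)^{-2}$. For $Q=(x,y)$, the duplication formula gives
\[
t\delta/y^2=4(3x^2+4t)\,x([2]Q)-(3x^3-5tx-27t),
\]
and $1/(t\delta)=(4t+27)/\delta^2$.
\end{proof}

The next lemma is Manin's theorem of the kernel \cite{Manin} for this family. We include the computation.

\begin{lemma}\label{lemma:manin}
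There is a rational function $R(t,u,p)$ over $\QQ$, whose denominator divides a power of $\delta f(t,u)$, with the following property. An algebraic function $u(t)$ with $f(t,u(t))\not\equiv0$ satisfies
\[
u''=R(t,u,u')
\]
if and only if it is the abscissa of a torsion point of $\cE(\overline{\CC(t)})$.
\end{lemma}

\begin{proof}
Put
\begin{gather*}
L=\partial_t^2+\frac{\delta'}{\delta}\,\partial_t+\frac{3(t-1)}{4t\delta},\\
g(t,x)=\frac{-3(t-1)x^4+t(15-t)x^2+2t(6-t)x-t^2}{2t\delta}.
\end{gather*}
With $y=f^{1/2}$, comparison of coefficients shows that $L(1/y)=\partial_x(g/y^3)$. So $L$ kills a basis $\omega_1,\omega_2$ of periods of $dx/y$. These are independent over $\CC$, because $j$ is not constant, and hence span the kernel of $L$.

Let $I(t)$ be the integral of $dx/y$ from $\cO$ to the point with abscissa $u(t)$. Since $g/y^3$ vanishes at $\cO$, differentiation gives $y\cdot LI=u''-R(t,u,u')$, where
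\[
R(t,u,p)=\frac{f_up^2+2f_tp-2g}{2f}-\frac{\delta'}{\delta}\,p,
\]
with $f$ and $g$ evaluated at $(t,u)$. Thus the equation holds exactly when $I=\alpha_1\omega_1+\alpha_2\omega_2$ for some constant vector $\alpha\in\CC^2$.

This is certainly the case for torsion points. Conversely, suppose it is the case. Over the curve where the point is defined, the monodromy group has finite index in $\mathrm{SL}_2(\ZZ)$, and it changes $I$ only by periods. So $\alpha(\sigma-1)\in\ZZ^2$ for some $\sigma\in\mathrm{SL}_2(\ZZ)$ with $\det(\sigma-1)\ne0$. Therefore $\alpha\in\QQ^2$, and the point is torsion.
\end{proof}

\section{Points of small height}\label{sec:small}

\begin{proposition}\label{prop:small}
Let $a\ge2$ be an integer and let $Y\ge3$. The number of admissible pairs $\xi=(t,u)$ with $H(t)\le Y$ and $a^2\hh(\xi)\le\log Y$ is $\ll_aY^{O(1/a)}$.
\end{proposition}

We use two theorems of Heath-Brown \cite[Theorems 14 and 5]{HB} about rational points of height at most $H_0$ in $\PP^3$. First, those on an irreducible surface $\Sigma/\QQ$ of degree $D$ lie on $O_{\Sigma,\epsilon}(H_0^{3/\sqrt D+\epsilon})$ geometrically irreducible curves in $\Sigma$, each of degree $O_{D,\epsilon}(1)$. Second, a geometrically irreducible curve of degree $D$ contains $O_{D,\epsilon}(H_0^{2/D+\epsilon})$ of them.

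We also use Silverman's Lehmer-type bound \cite{Sil24}. For our curve $\cE$, it says that a point of infinite order defined over an extension of $\CC(t)$ of degree $D$ has canonical height $\gg D^{-2}$, where heights are normalised relative to $\CC(t)$.

\begin{proof}[Proof of Proposition \ref{prop:small}]
Let $\Sigma\subset\PP^3$ be the surface with affine equation $w\Psi_a^2(t,u)=\phi_a(t,u)$. It is geometrically irreducible of degree $a^2$. By \eqref{eqn:ua}, each pair being counted gives a rational point $(t,u,u_a)\in\Sigma$ of height at most $H_0=Y^{O(1)}$. Take $\epsilon=1/a$ in Heath-Brown's theorems. It then suffices to show that $\deg\Gamma\gg a$ for every irreducible curve $\Gamma\subset\Sigma$ through one of these points.

The functions $t$ and $w$ have degree at most $\deg\Gamma$ on $\Gamma$. If $t$ is constant, then $\Gamma$ is the graph of $u\mapsto u_a$ on a smooth fibre, so $\deg\Gamma\ge a^2$.

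Otherwise let $D\ge1$ be the degree of $t$. The function $u\in\CC(\Gamma)$ is the abscissa of a point $\mathbf P$ of $\cE$ of degree at most $2D$ over $\CC(t)$. This point has infinite order, since no division polynomial vanishes identically on $\Gamma$. By Silverman's bound and \eqref{eqn:zimmer},
\[
\frac{a^2}{D^2}\ll\hh([a]\mathbf P)\ll\frac{\deg w}{D}+1.
\]
Hence $a^2\ll D\deg w+D^2\ll(\deg\Gamma)^2$.
\end{proof}

\section{Central lemma on auxiliary polynomials}\label{sec:aux}

In this section and the next, fix a prime $\ell\ge5$ and an integer $k\ge1$, and put
\[
d=\frac{\ell^2-1}{2},\qquad m=\frac{kd}{12}\in\ZZ,\qquad Z=Y^k.
\]
We take $Y$ sufficiently large in terms of $\ell$ and $k$. Constants depending on $\ell$ and $k$ can then be absorbed into $Z^{O(1)}$, \emph{whose exponent is always absolute}. Let $\Xi$ be the set of admissible pairs $\xi=(t,u)$ with
\[
H(t)\le Y,\qquad \ell^2\hh(\xi)\le\log Z.
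\]
By \eqref{eqn:ua}, such a pair has $H(u_a)\le Z^{O(1)}$ for $1\le a\le\ell$.

Let $v$ run over the places of $\QQ$, each extended to $\overline\QQ$, and write $|z|_v^+=\max\{1,|z|_v\}$. The notation $\lesssim$ means $\le$ up to a factor $\kappa_v\ge1$ which depends only on $v,\ell,k$ and equals $1$ for all but finitely many $v$. For $\alpha\in\ZZ_{\ge0}^2$, let $\partial^\alpha F(\xi)$ denote the Taylor coefficient of index $\alpha$ of $F$ at $\xi$.

The point of the next lemma is that the number of polynomials is about $k\ell^2$, while the bounds involve only $Z=Y^k$.

\begin{lemma}\label{lemma:aux}
There are linearly independent $F_1,\dots,F_{4m}\in\QQ[t,u]$ of degree at most $k+d$, depending only on $\ell$ and $k$, with the following properties.
\begin{enumerate}[label=(\roman*), ref=(\roman*)]
\item\label{item:adelic} For each $\xi=(t,u)\in\Xi$ there are real numbers $\rho_v\ge1$, almost all equal to $1$, such that $\prod_v\rho_v\le Z^{O(1)}$ and, for all $i$ and $\alpha$,
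\[
|\partial^\alpha F_i(\xi)|_v\lesssim|\Psi_\ell(\xi)|_v\,(|t|_v^+)^k\rho_v^{1+|\alpha|}.
\]
\item\label{item:complex} Let $t\in\CC$ satisfy $|t|,|\delta(t)|^{-1}\le Y^2$, and let $S\in\cE_t(\CC)$ have exact order $n$, where $\ell<n\le Y$. There is an absolute $c_2$ such that on the disc $|u-x(S)|\le Y^{-c_2}$, the polynomial $\Psi_\ell$ does not vanish, and the functions $W_i=F_i/\Psi_\ell$ and $\partial_uW_i$ are bounded by $Z^{O(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K=\QQ(t,\gamma)$, where $\Psi_\ell(t,\gamma)=0$. Since $\QQ(t)=\QQ(j)$, this is the function field of the geometrically irreducible curve $X_1(\ell)$ \cite[\S\S7.5--7.7]{DS}. It has degree $d$ over $\QQ(t)$ and is unramified outside $t=0,-27/4,\infty$. By Riemann--Hurwitz, its genus is at most $(d-1)/2$.

Let $\cL_r$ be the $\QQ$-vector space of those $w\in K$ which are integral over $\QQ[t]$ and for which $w/t^r$ is regular above $t=\infty$. Then $\gamma\in\cL_1$. By Riemann--Roch, $\dim\cL_k\ge kd/2\ge4m$.

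For $w\in\cL_k$, let $(w_s,\gamma_s)$, $1\le s\le d$, be the conjugates of $(w,\gamma)$ over $\QQ(t)$, and define
\begin{equation}\label{eqn:Fw}
F_w=\Psi_\ell\sum_{s}\frac{w_s}{u-\gamma_s}=\ell\sum_sw_s\prod_{s'\ne s}(u-\gamma_{s'}).
\end{equation}
The coefficient of $u^{d-1-i}$ lies in $\QQ(t)$, is integral over $\QQ[t]$, and grows at most like $t^{k+i}$. So $F_w\in\QQ[t,u]$ has degree at most $k+d$. The linear map $w\mapsto F_w$ is injective, because $F_w(t,\gamma)=w\,\partial_u\Psi_\ell(t,\gamma)$. We take the $F_i$ to be the images of $4m$ fixed independent elements.

{\bf Part \ref{item:adelic}.} The $i$-th coefficient of the characteristic polynomial of an element of $\cL_r$ is a polynomial in $t$ of degree at most $ri$. So all values above $t$ of a fixed element of $\cL_r$ are $\lesssim(|t|_v^+)^r$.

The derivation $\delta\,d/dt$ maps $\cL_r$ into $\cL_{r+1}$. Indeed, it preserves regularity at the finite places, since $\delta$ vanishes at the branch points, and $t\,d/dt$ does not increase pole orders above $\infty$. By induction, $\delta^iw^{(i)}\in\cL_{r+i}$ for $w\in\cL_r$. Evaluating at $\xi$, put
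\[
\rho_v=(|t|_v^+)^2\,|1/\delta|_v^+\,\max_s|1/(u-\gamma_s)|_v^+.
\]
For each of the chosen $w$, and for orders at most $k+d$, we obtain
\[
|w_s^{(i)}|_v\lesssim(|t|_v^+)^k\rho_v^i,\qquad
|\partial^\alpha(u-\gamma_s)|_v\lesssim|u-\gamma_s|_v\,\rho_v^{|\alpha|}.
\]
Leibniz's rule, applied to \eqref{eqn:Fw}, gives the stated bound for $\partial^\alpha F_i(\xi)$.

It remains to bound $\prod\rho_v$. Each value $\gamma_s$ is the abscissa of a point $T\in\cE_t$ of order $\ell$. We have $|x(T)|_v,|x([2]T)|_v\lesssim|t|_v^+$. The numbers $x(P_\xi\pm T)$ are roots of $\phi_\ell(t,x)-u_\ell\Psi_\ell^2(t,x)$. This polynomial is monic of degree $\ell^2$ in $x$ and has total degree $\ell^2$ in $(x,t,u_\ell)$. Hence
\[
|x(P_\xi\pm T)|_v\lesssim\max\{1,|t|_v,|u_\ell|_v\}.
\]
These bounds do not depend on $T$, so Lemma \ref{lemma:separation} gives
\[
\rho_v\lesssim\max\{1,|t|_v,|1/\delta|_v,|u|_v,|u_2|_v,|u_\ell|_v\}^{O(1)}.
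\]
The rational numbers on the right have height at most $Z^{O(1)}$, and so $\prod_v\rho_v\le Z^{O(1)}$.

{\bf Part \ref{item:complex}.} Let $T$ have order $\ell$. The six points in Lemma \ref{lemma:separation} are non-zero and killed by $n\ell\le Y^2$. By Lemma \ref{lemma:wp}\ref{item:torsion}, their abscissae are bounded by $Y^{O(1)}$. Thus $|x(S)-\gamma_s|\ge2Y^{-c_2}$ for all $s$, with $c_2$ absolute. As above, $|w_s|\ll_{\ell,k}Y^{2k}$. The claim now follows from the first expression in \eqref{eqn:Fw}.
\end{proof}

\section{Rational points near torsion points}\label{sec:near}

We keep the notation of Section \ref{sec:aux}.

\begin{proposition}\label{prop:near}
There is an absolute constant $\lambda$ with the following property. Let $Y$ be sufficiently large in terms of $\ell$ and $k$, and let $\ell<n\le Y$. The number of $(t,u)\in\Xi$ such that
\[
|u-x(S)|\le Z^{-\lambda}
\]
for some $S\in\cE_t(\CC)$ of exact order $n$ is $\ll_{\ell,k}n^4\,Y^{O(1/\ell^2)}$.
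\end{proposition}

\begin{proof}
Put $\varepsilon=Z^{-\lambda}$. No constant below depends on $\lambda$, which we take large enough at each of finitely many steps.

{\bf Step 1: Division into classes.} Let $r(t)=\frac12\min\{|t|,|t+27/4|\}$. The first coordinates of the pairs in $\Xi$ lie in the set
\[
\{t\in\RR:\ |t|\le Y,\ r(t)\ge1/(8Y)\}.
\]
Let $0<\theta\le\frac12$, to be chosen in Step 2. Dividing dyadically according to $r(t)$, we cover this set by $O(\theta^{-1}\log Y)$ intervals $|t-t_*|\le\theta r(t_*)$ whose centres $t_*$ lie in it.

Fix such an interval, and let $\cD$ be the complex disc $|t-t_*|\le r(t_*)$. On $\cD$ we have $|t|,|\delta|^{-1}\le Y^2$. The abscissae of the points of exact order $n$ are given on $\cD$ by fewer than $n^2$ holomorphic functions $\beta(t)$. Each is bounded by $Y^{O(1)}$, by Lemma \ref{lemma:wp}\ref{item:torsion}.

A \emph{class} consists of the pairs $(t,u)\in\Xi$ with $t$ in a given interval and $|u-\beta(t)|\le\varepsilon$ for a given $\beta$. There are $O(n^2\theta^{-1}\log Y)$ classes. We will show that, for some $\theta\ge Y^{-O(1/\ell^2)}$, each class has $O_{\ell,k}(n^2)$ members. This will prove the proposition.

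Two members with the same $t$ have second coordinates of height at most $Z^{O(1)}$ which differ by at most $2\varepsilon$. They are therefore equal. So a member is determined by $t$.

{\bf Step 2: An auxiliary curve through each class.} By Lemma \ref{lemma:aux}, there is an absolute $c_3\ge1$ such that
\begin{itemize}
\item $|W_i(t,\beta(t))|\le Z^{c_3}$ on $\cD$;
\item $|W_i(t,u)-W_i(t,\beta(t))|\le Z^{c_3}\varepsilon$ for each member $(t,u)$;
\item for each member $\xi$, the rational numbers $W_1(\xi),\dots,W_{4m}(\xi)$ have a common denominator at most $Z^{c_3}$.
\end{itemize}
Expand
\[
W_i(t,\beta(t))=\sum_{\nu\ge0}a_{i\nu}\left(\frac{t-t_*}{r(t_*)}\right)^\nu,\qquad|a_{i\nu}|\le Z^{c_3},
\]
and choose
\[
U=\lceil Z^{3c_3}\rceil,\qquad\theta=Z^{-6c_3/m}=Y^{-72c_3/d}.
\]

The map $(q_i)\mapsto(\sum_iq_ia_{i\nu})_{0\le\nu<m}$ sends $\{0,\dots,U\}^{4m}$ into a cube of side $8mUZ^{c_3}$ in $\CC^m=\RR^{2m}$. Divide this cube into $U^{4m}$ equal cubes. By the box principle, there are integers $q_i$, not all zero, with $|q_i|\le U$ and
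\[
\Bigl|\sum_iq_ia_{i\nu}\Bigr|\le16mZ^{c_3}/U\qquad(0\le\nu<m).
\]
For $\lambda\ge6c_3$, every member $\xi$ then satisfies
\[
\Bigl|\sum_iq_iW_i(\xi)\Bigr|\ll_{\ell,k}Z^{c_3}\bigl(U^{-1}+U\theta^m+U\varepsilon\bigr)\ll Z^{-2c_3}.
\]
The sum is rational with denominator at most $Z^{c_3}$, so it is zero. Thus the non-zero polynomial $F=\sum q_iF_i$ vanishes on the whole class.

{\bf Step 3: The factors of $F$.} It suffices to count the members on the curve $G=0$, where $G$ is an irreducible factor of $F$ in $\QQ[t,u]$ vanishing at some member. If $G$ does not involve $u$, there is only one such member. Suppose that it does, and write $F=G^bF^*$ with $G\nmid F^*$.

As $G$ vanishes at an admissible pair, it divides neither $f$ nor any $\Psi_a^2$. In the function field of $G=0$, put
\begin{gather*}
p_1=-\frac{G_t}{G_u},\qquad p_2=-\frac{G_{tt}+2G_{tu}p_1+G_{uu}p_1^2}{G_u},\\
\mu=p_2-R(t,u,p_1).
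\end{gather*}
Here $p_1$ and $p_2$ are the first two derivatives of $u$ with respect to $t$. By Lemma \ref{lemma:manin}, $\mu\ne0$. Moreover, $\mu$ is a polynomial of degree $O(k+d)$ divided by a power of $G_u\delta f$. By B\'ezout's theorem, all but $O_{\ell,k}(1)$ of the members on $G=0$ satisfy
\begin{equation}\label{eqn:generic}
G_u(\xi)\ne0,\qquad F^*(\xi)\ne0,\qquad\mu(\xi)\ne0.
\end{equation}

Fix such a member $\xi=(t_0,u_0)$, with its numbers $\rho_v$. For non-zero $J\in\QQ[t,u]$ define
\[
\cN_v(J)=\max_\alpha|\partial^\alpha J(\xi)|_v\,\rho_v^{-|\alpha|},\qquad\cN(J)=\prod_v\cN_v(J).
\]
Lemma \ref{lemma:aux}\ref{item:adelic} and the product formula for $\Psi_\ell(\xi)$ give
\[
\cN(F)\ll_{\ell,k}U\,H(t_0)^k\prod_v\rho_v\le Z^{O(1)}.
\]
The product formula for $F^*(\xi)$ gives $\cN(F^*)\ge1$. At finite places, $\cN_v$ is multiplicative by Gauss's lemma. At the infinite place, Gelfond's inequality \cite[Lemma 1.6.11]{BG} gives $\cN_\infty(G)^b\cN_\infty(F^*)\ll_{\ell,k}\cN_\infty(F)$. We conclude that $\cN(G)\le Z^{O(1)}$.

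Multiply $G$ by a rational number so that $G_u(\xi)=1$. This does not change $\cN(G)$. Now each of the numbers $\rho_v^2\cN_v(G)$ is at least $1$, and their product is at most $Z^{O(1)}$. This has two consequences.

First, the Taylor coefficients of $G$ at $\xi$ of order at most $2$ have height at most $Z^{O(1)}$. The same therefore holds for $p_1(\xi)$, $p_2(\xi)$ and $\mu(\xi)$. In particular,
\begin{equation}\label{eqn:liouville}
|\mu(\xi)|\ge Z^{-O(1)}.
\end{equation}
Second, $\cN_\infty(G)\le Z^{O(1)}$. So $G$ and its derivatives of order at most $3$ are bounded by $Z^{O(1)}$ on the complex bidisc with centre $\xi$ and radius $1/\rho_\infty\ge Z^{-O(1)}$.

{\bf Step 4: A nearby intersection with the torsion curve.} Recall that $|t_0-t_*|\le r(t_*)/2$. By Cauchy's inequalities, there is an absolute $c_4\ge3$ such that the disc
\[
|t-t_0|\le r_0=Z^{-c_4}
\]
lies in $\cD$ and has the following properties. The functions $\beta'$ and $\beta''$ are bounded on it by $Y^{O(1)}$, and for $\lambda$ large, $t\mapsto(t,\beta(t))$ maps it into the bidisc above. On this disc put $\chi(t)=G(t,\beta(t))$. Then $|\chi|\le Z^{O(1)}$ and $|\chi(t_0)|\le Z^{O(1)}\varepsilon$.

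Let $\eta=\beta'(t_0)-p_1(\xi)$. The chain rule and the normalisation $G_u(\xi)=1$ give
\begin{align*}
|\chi'(t_0)-\eta|&\le Z^{O(1)}\varepsilon,\\
|\chi''(t_0)-\beta''(t_0)+p_2(\xi)|&\le Z^{O(1)}(\varepsilon+|\eta|).
\end{align*}
By Lemma \ref{lemma:manin}, $\beta''=R(t,\beta,\beta')$. The value of $\delta f$ at $\xi$ is a non-zero rational number of height at most $Z^{O(1)}$. So for $\lambda$ large, the denominator of $R$ is at least $Z^{-O(1)}$ in modulus within distance $\varepsilon$ of $\xi$. Hence
\[
|\beta''(t_0)-R(t_0,u_0,p_1(\xi))|\le Z^{O(1)}(\varepsilon+|\eta|).
\]
Together, these three estimates yield
\begin{equation}\label{eqn:mu}
|\mu(\xi)|\le Z^{O(1)}\bigl(\varepsilon+|\chi'(t_0)|+|\chi''(t_0)|\bigr).
\end{equation}

Suppose that $\chi$ has no zero in $|t-t_0|<r_0$, and let $M$ be its maximum modulus on the closed disc. Harnack's inequality for the non-negative harmonic function $\log(M/|\chi|)$ shows that
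\[
|\chi(t)|\le M^{2/3}|\chi(t_0)|^{1/3}\le Z^{O(1)}\varepsilon^{1/3}\qquad(|t-t_0|\le r_0/2).
\]
By Cauchy's inequalities and \eqref{eqn:mu}, we get $|\mu(\xi)|\le Z^{O(1)-\lambda/3}$. For $\lambda$ large this contradicts \eqref{eqn:liouville}.

So there is a $t_1$ with $|t_1-t_0|<r_0$ such that $(t_1,\beta(t_1))$ is a common zero of $G$ and $\Psi_n^2$. These polynomials are coprime, so they have at most $(k+d)n^2$ common zeros. The first coordinates of distinct members differ by at least $Y^{-2}>2r_0$, so distinct members give distinct zeros. Therefore at most $(k+d)n^2$ members on $G=0$ satisfy \eqref{eqn:generic}. Summing over the at most $k+d$ factors $G$ completes the proof.
\end{proof}

\section{Integral points}\label{sec:integral}

\begin{proof}[Proof of Theorem \ref{thm:count}]
We choose $C\ge\max\{4c_1,10\lambda\}$ large enough for Theorem \ref{thm:sqrt} and for the two requirements noted below. The constants in Lemma \ref{lemma:exact} do not depend on $C$.

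{\bf Reductions.} Consider integral triples with $n\ge2$ and $h(E)\le\log X$. By Lemma \ref{lemma:exact}\ref{item:apriori} and \eqref{eqn:zimmer}, they satisfy $n\ll(\log X)^6$, and $A$, $B$, $x(P)$ are integers of size at most $X^{O(1)}$. So there are at most $X^{O(1)}$ such triples. By enlarging $c$, we may therefore assume that $N$ exceeds any given absolute constant. We may also assume that $X$ is large in terms of $N$.

Powers of $\log X$ can be absorbed by enlarging $c$ again. Summing over $X,X^{1/2},X^{1/4},\dots$, it then suffices to count the triples with
\[
\tfrac12\log X<h(E)\le\log X,\qquad n\ge N.
\]

A point of infinite order is fixed by no non-trivial automorphism of $E$. So an isomorphism over $\CC$ between two of our pairs $(E,P)$ is unique, and hence defined over $\QQ$. We may thus count pairs up to complex isomorphism.

For an exceptional triple, let $T$ be the point given by Lemma \ref{lemma:exact}\ref{item:close}. The short segment from $T$ to $P$ stays at distance at least $1/(2n)$ from $\Lambda$. On it, Lemma \ref{lemma:wp}\ref{item:wp} gives $|\wp|\ll n^2$ and $|\wp'|\ll n^3$. Hence
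\begin{equation}\label{eqn:wpclose}
|\wp(P)-\wp(T)|\ll n^2\exp\bigl(-\tfrac34n^2\hh(P)\bigr).
\end{equation}

{\bf The case $j\in\{0,1728\}$.} By \eqref{eqn:silverman}, every triple is exceptional once $N$ is large. Fix $j$, and with it the lattice $\Lambda$. The rational number
\[
I=\frac{x(P)^6}{4A^3+27B^2}
\]
has height at most $X^{O(1)}$. It equals $\kappa\,\wp(P)^6$, where $\kappa\ne0$ depends only on $\Lambda$. By \eqref{eqn:wpclose},
\[
|I-\kappa\,\wp(T)^6|\le X^{O(1)-3C/8}.
\]
If $C$ is large enough, $T$ therefore determines $I$. In turn, $I$ leaves at most $12$ possibilities for $P\in\CC/\Lambda$. There are $O((\log X)^{18})$ possible points $T$, and $T$ determines $n$. So this case contributes $O((\log X)^{18})$ triples.

{\bf The case $j\notin\{0,1728\}$.} The map $x\mapsto Ax/B$ extends to an isomorphism over $\overline\QQ$ from $E$ to $\cE_t$, where $t=A^3/B^2=27j/(6912-4j)$. The pair
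\[
\xi=(t,u)=\bigl(A^3/B^2,\ Ax(P)/B\bigr)
\]
is admissible, has $\hh(\xi)=\hh(P)$, and determines $(E,P)$. Put $Y=X^2$, so that $H(t)\le Y$ and $\log Y<4h(E)$. As $N$ is large, Bertrand's postulate gives a prime $\ell\ge5$ with
\[
\frac{N}{2\sqrt C}\le\ell\le\frac{N}{\sqrt C}.
\]

If the triple is not exceptional, then
\[
\ell^2\hh(\xi)\le n^2\hh(P)/C\le h(E)\le\log Y.
\]
By Proposition \ref{prop:small}, the number of such triples is $\ll_N(\log X)^6X^{O(1/N)}$.

Suppose now that the triple is exceptional, and let $S\in\cE_t(\CC)$ be the image of $T$. If $C$ is large enough, \eqref{eqn:wpclose} and Lemma \ref{lemma:wp}\ref{item:omega} give
\[
|u-x(S)|\le\exp\bigl(O(h(E))-\tfrac34n^2\hh(P)\bigr)\le\exp\bigl(-\tfrac12n^2\hh(P)\bigr).
\]
Put $k=\lceil\ell^2\hh(P)/\log Y\rceil$ and $Z=Y^k$, so that $\xi\in\Xi$. By Lemma \ref{lemma:exact}\ref{item:apriori}, $1\le k\ll\ell^2$. Thus $k$ takes $O_N(1)$ values, and $Y$ is large in terms of all of them. Furthermore,
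\[
\log Z\le\log Y+\ell^2\hh(P)\le4h(E)+\frac{n^2\hh(P)}{C}\le\frac{5n^2\hh(P)}{C}.
\]
It follows that $|u-x(S)|\le Z^{-C/10}\le Z^{-\lambda}$. Since $\ell<n\le Y$, Proposition \ref{prop:near} applies. Summing over $k$ and over $n\ll(\log X)^6$, we find
\[
\ll_N(\log X)^{30}X^{O(1/N^2)}
\]
exceptional triples. This proves part (ii), and adding the non-exceptional triples proves part (i).
\end{proof}

\end{document}
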